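\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\def\ZZ{{\mathbf Z}}
\def\QQ{{\mathbf Q}}
\def\RR{{\mathbf R}}
\def\CC{{\mathbf C}}
\def\AAA{{\mathbf A}}
\def\PP{{\mathbf P}}
\def\cO{\mathcal{O}}
\def\cC{\mathcal{C}}
\def\fra{\mathfrak{a}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\dv}{div}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Albanese varieties of log canonical centers]{Ordinary reduction and the Albanese varieties of log canonical centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

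\thanks{2020\,\emph{Mathematics Subject Classification}. Primary 14B05; Secondary 13A35, 14E30, 14G17.}

\begin{abstract}
The conjecture that log canonical thresholds agree with $F$-pure thresholds for a dense set of reductions leads to an ordinarity problem for certain log Calabi--Yau varieties, the sources of log canonical centers. We prove that if the ambient variety is smooth, or more generally klt, then the Albanese variety of a source is isogenous to a product of elliptic curves. In particular, it has a dense set of ordinary reductions. The same holds for all log canonical centers of log Calabi--Yau pairs on varieties of Fano type. Every product of elliptic curves occurs.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the relation between two conjectures on reduction to positive characteristic. We work over an algebraically closed field $k$ of characteristic zero, and models are taken over subrings $R\subset k$ of finite type over $\ZZ$. The first conjecture compares the log canonical threshold with the $F$-pure threshold of \cite{TW}; see \cite[Conjecture~3.6]{MTW}.

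\begin{conjecture}\label{conj1}
Let $\fra$ be a nonzero ideal on a smooth variety $X$, vanishing at a point $x$. For every model over $R$, the closed points $s$ such that $\fpt_{x_s}(\fra_s)=\lct_x(\fra)$ are dense in $\Spec R$.
\end{conjecture}

The second one is the weak ordinarity conjecture of Musta\c{t}\u{a} and Srinivas \cite{MS}.

\begin{conjecture}\label{conj2}
Let $V$ be a smooth projective variety of dimension $n$. For every model over $R$, the closed points $s$ such that Frobenius acts bijectively on $H^n(V_s,\cO_{V_s})$ are dense in $\Spec R$.
\end{conjecture}

By \cite{MS}, Conjecture~\ref{conj2} implies that multiplier ideals reduce to test ideals, for all exponents at once, on a dense set of closed points. In particular, it implies Conjecture~\ref{conj1}. Musta\c{t}\u{a} \cite{Mus} showed that the statement for all exponents is in fact equivalent to Conjecture~\ref{conj2}; for singular ambient varieties, see \cite{Ta} and \cite{BST}. Conjecture~\ref{conj2} contains the problem of finding infinitely many ordinary primes for an abelian variety over a number field. This is solved in dimension at most two (see \cite{Se} and \cite{Og}), and open in general. For recent work on ordinary primes, see \cite{CL} and \cite{WYZ}.

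It is natural to ask how much of Conjecture~\ref{conj2} is already contained in Conjecture~\ref{conj1}. The hypersurfaces used in \cite{Mus} are in general not log canonical, so they do not answer this question. At the threshold one has a log canonical pair, and the variety expected to decide its $F$-purity is its \emph{source} in the sense of Koll\'ar \cite[\S 4.5]{Kol}, that is, a minimal stratum of a dlt modification (see \cite{FT} for isolated singularities). If the ambient variety is allowed to be log canonical, then every abelian variety is a source, as one sees by taking a cone. One might hope to embed these examples in smooth varieties, and so deduce from Conjecture~\ref{conj1} the existence of ordinary reductions for all abelian varieties.

We show that this is impossible, and determine up to isogeny the abelian varieties that do occur. The terminology is recalled in the next section.

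\begin{theorem}\label{main}
Let $X\to Y$ be a projective morphism such that $X$ is of Fano type over $Y$, and let $(X,\Delta)$ be a log canonical pair with $K_X+\Delta\sim_{\QQ}0$. If $S$ is a minimal stratum of a dlt modification of $(X,\Delta)$, and $S$ is mapped to a point of $Y$, then $\Alb(S)$ is isogenous to a product of elliptic curves.
\end{theorem}

There is no restriction on the dimension or on the coefficients of $\Delta$, and the empty product is allowed. Two cases are of particular interest. When $X=Y$ is a small neighborhood of a point $x$, the theorem applies to the source of $x$, for any log canonical pair on a smooth or klt variety that has $x$ as a log canonical center. When $Y$ is a point, it gives the following statement, which applies for example to boundaries of degree $N+1$ on $\PP^N$.

\begin{corollary}\label{cor_centers}
Let $(X,\Delta)$ be a log Calabi--Yau pair, with $X$ of Fano type. Every rational map from a log canonical center of $(X,\Delta)$ to a simple abelian variety of dimension at least two is constant.
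\end{corollary}

It follows from the theorem that the ordinarity problem for the Albanese variety of a source can be solved unconditionally.

\begin{corollary}\label{cor_ordinary}
Let $S$ be as in Theorem~\ref{main}. For every model over $R$, there is a dense set of closed points $s\in\Spec R$ such that $\Alb(S)_s$ is ordinary and Frobenius acts bijectively on $H^1(S_s,\cO_{S_s})$. If $S$ has maximal Albanese dimension, then $S$ is an abelian variety and it satisfies Conjecture~\ref{conj2}.
\end{corollary}

These results fall short of proving either conjecture. They also leave open whether Conjecture~\ref{conj1} implies Conjecture~\ref{conj2} by some less direct argument (see Remark~\ref{rem_limits}).

The prototype of Theorem~\ref{main} is Sommese's theorem that an abelian variety of dimension at least two is not an ample divisor on a smooth variety \cite{Som}. When $S$ is the whole boundary, the conclusion is an easy consequence of vanishing theorems; for a cohomological study of minimal strata over isolated singularities, see \cite{Fuj}. In general, $h^1(S,\cO_S)$ can be arbitrarily large. Our argument relies on the $\PP^1$-links between minimal strata studied by Koll\'ar \cite[\S 4.4]{Kol}, on the use of Mori fiber spaces to analyze log Calabi--Yau boundaries as in \cite{Kol} and \cite{KX}, and on Ambro's description of the Albanese map \cite{Amb}.

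The proof is by a maximum principle. Suppose that a minimal stratum $S$ has a surjection $\alpha$ onto a nonzero abelian variety without elliptic factors. We attach to a divisor $L$ on $S$ a number $\delta_S(L)$, which measures how large a nef class $\theta$ can be if $L-\alpha^*\theta$ is to remain pseudoeffective. Fix an ample divisor $H$ on the dlt modification, and choose $S$ such that $\delta_S(H|_S)$ is smallest. Each normal direction $N$ of $S$ comes from a stratum of dimension $\dim(S)+1$. By running a minimal model program on this stratum, we show that $\delta_S$ does not decrease when we subtract a small multiple of $N$ from $H|_S$. This is the step that fails for elliptic curves. On the other hand, the Fano type condition implies that a nonnegative combination of the normal directions and of the fractional part of the boundary is big on $S$. Subtracting a big class strictly decreases $\delta_S$, and we obtain a contradiction.

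\section{Proof of the main result}

We first fix the terminology, following \cite{KM} and \cite{Kol}. By the Lefschetz principle, in the proof of Theorem~\ref{main} we may assume that $k=\CC$. A \emph{pair} $(X,\Delta)$ consists of a normal quasi-projective variety and an effective $\QQ$-divisor such that $K_X+\Delta$ is $\QQ$-Cartier. It is \emph{log Calabi--Yau} if it is projective and log canonical, and $K_X+\Delta\sim_{\QQ}0$. Given a projective morphism $X\to Y$, one says that $X$ is \emph{of Fano type} over $Y$ if there is a klt pair $(X,\Gamma)$ such that $-(K_X+\Gamma)$ is ample over $Y$.

Every log canonical pair $(X,\Delta)$ has a \emph{dlt modification} (see \cite[Theorem~1.34]{Kol}). This is a projective birational morphism $\mu\colon W\to X$, with $W$ being $\QQ$-factorial, such that if $K_W+\Delta_W=\mu^*(K_X+\Delta)$, then $(W,\Delta_W)$ is dlt and all exceptional divisors have coefficient one in $\Delta_W$. Write $\Delta_W=B+D$, where $B=\lfloor\Delta_W\rfloor$. The \emph{strata} are $W$ and the irreducible components of the intersections of components of $B$. We will use the following facts (see \cite[Theorems~4.16 and 4.19, Proposition~4.37]{Kol}).
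\begin{enumerate}
\item[(S1)] The strata are normal, and those different from $W$ are the log canonical centers of $(W,\Delta_W)$. At the generic point of a stratum, $W$ is smooth, $B$ has simple normal crossings, and $D$ is zero.
\item[(S2)] Adjunction gives on each stratum $T$ a dlt pair $(T,\Delta_T)$, with $K_T+\Delta_T\sim_{\QQ}(K_W+\Delta_W)|_T$, whose strata are the strata of $W$ contained in $T$. We have $\Delta_T\geq D|_T$. The divisor $\lfloor\Delta_T\rfloor$ is the restriction of the sum of the components of $B$ that do not contain $T$, hence it is $\QQ$-Cartier. If $T$ is minimal, then $(T,\Delta_T)$ is klt.
\item[(S3)] If $(T,\Delta_T)$ is a dlt log Calabi--Yau pair and $\lfloor\Delta_T\rfloor$ is disconnected, then the pair is plt and $\lfloor\Delta_T\rfloor$ has exactly two irreducible components.
\end{enumerate}

We also need two facts about Albanese maps.
\begin{enumerate}
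\item[(A1)] On a projective variety $V$ with rational singularities, for example one underlying a dlt pair, every rational map to an abelian variety is a morphism (see \cite[Lemma~8.1]{Kaw}). Thus $\Alb(V)$ is a birational invariant of such varieties, of dimension $h^1(V,\cO_V)$.
\item[(A2)] If $(S,\Delta_S)$ is a klt log Calabi--Yau pair, then $S\to\Alb(S)$ is surjective, and becomes the projection from a product after a finite \'etale base change (see \cite[Theorem~0.1]{Amb}).
\end{enumerate}

Suppose now that $(S,\Delta_S)$ is a klt log Calabi--Yau pair. Let $P(S)$ be the quotient of $\Alb(S)$ by the sum of its one-dimensional abelian subvarieties, and let $\alpha_S\colon S\to P(S)$ be the induced map. By Poincar\'e reducibility, every nonzero abelian subvariety of $P(S)$ has dimension at least two, and $P(S)=0$ if and only if $\Alb(S)$ is isogenous to a product of elliptic curves. In particular, every map from a curve of genus at most one to $P(S)$ is constant. By (A2), the map $\alpha_S$ is surjective and equidimensional, so the image of a prime divisor on $S$ has codimension at most one.

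Assume that $g=\dim P(S)$ is positive. For a pseudoeffective class $L\in N^1(S)_{\RR}$, we put
$$\delta_S(L)=\max\left\{(\theta^g)^{1/g}\;\middle|\;
\begin{array}{l}\theta\in N^1(P(S))_{\RR}\text{ is nef, and}\\ L-\alpha_S^*\theta\text{ is pseudoeffective}\end{array}\right\}.$$
We put $\delta_S(L)=-\infty$ if $L$ is not pseudoeffective. Since $\alpha_S$ is surjective, the degree of $\alpha_S^*\theta$ with respect to a polarization is positive for every nonzero nef $\theta$. Hence the classes $\theta$ in the definition stay in a compact set when $L$ does. This shows that the maximum exists and that $\delta_S$ is upper semicontinuous. The function $\delta_S$ is homogeneous of degree one, and it is positive on big classes. The Khovanskii--Teissier inequality (see \cite[Corollary~1.6.3]{Laz}) gives
\begin{equation}\label{eq_super}
\delta_S(L+L')\geq\delta_S(L)+\delta_S(L').
\end{equation}
Therefore $\delta_S$ is concave, and adding a pseudoeffective class does not decrease it.

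A birational map between two such varieties $S$ and $S'$ induces an isomorphism between $P(S)$ and $P(S')$. Given classes $L$ on $S$ and $L'$ on $S'$, we write $L\succeq L'$ if the pull-back of $L$ minus the pull-back of $L'$ is pseudoeffective on a common resolution. In this case $\delta_S(L)\geq\delta_{S'}(L')$.

With these preparations, we turn to the theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $Y$ is affine. Let $(W,\Delta_W=B+D)$ be the dlt modification, and let $y\in Y$ be the image of the given stratum. Note that $W$ is of Fano type over $Y$. Indeed, suppose that $(X,\Gamma_0)$ is klt and $-(K_X+\Gamma_0)$ is ample over $Y$. For $0<\epsilon\ll 1$, the crepant pull-back of $(1-\epsilon)\Delta+\epsilon\Gamma_0$ is an effective klt boundary on $W$, whose anti-log canonical divisor is nef and big over $Y$. By Kodaira's lemma, we can perturb it to get a klt pair $(W,\Gamma)$ with $-(K_W+\Gamma)$ ample over $Y$.

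Suppose that the assertion in the theorem fails. Fix an ample divisor $H$ on $W$. Among the finitely many minimal strata $S$ that lie over $y$ and have $P(S)\neq 0$, we choose one for which
$$\delta_0:=\delta_S(H|_S)$$
is smallest. Let $B_1,\ldots,B_r$ be the components of $B$ that contain $S$, and put $N_j=B_j|_S$. Since $S$ is minimal, it does not meet the other components of $B$. The next lemma is the only place where we use the Fano type hypothesis.

\begin{lemma}\label{lem_big}
There are $a_1,\ldots,a_r\geq 0$ such that $D|_S+\sum_{j=1}^ra_jN_j$ is big.
\end{lemma}

\begin{proof}
Since $\Delta_W-\Gamma\sim_{\QQ}-(K_W+\Gamma)$, the class $D|_S+\sum_jN_j-\Gamma|_S$ is ample. It is therefore enough to find $e_1,\ldots,e_r\leq 1$ such that $\Gamma|_S-\sum_je_jN_j$ is pseudoeffective; we then take $a_j=1-e_j$. This is clear if $r=0$, so we assume that $r\geq 1$.

Choose $m>0$ such that $m\Gamma$ and all $mB_j$ are Cartier. At the generic point of $S$, local equations $x_1,\ldots,x_r$ of $B_1,\ldots,B_r$ form a regular system of parameters. Let $h$ be a local equation of $m\Gamma$, and let $\Pi\subseteq\RR_{\geq 0}^r$ be the Newton polyhedron of $h$ with respect to these parameters. The monomial valuation with weights $w\in\ZZ_{>0}^r$ has log discrepancy $\sum_jw_j$ over $W$. As $(W,\Gamma)$ is log canonical, we get $\min_{u\in\Pi}\langle w,u\rangle\leq m\sum_jw_j$ for all such $w$. Hence $(m,\ldots,m)\in\Pi$, that is, some convex combination of the vertices of $\Pi$ has all its coordinates at most $m$. It is thus enough to show that for every vertex $u$, the class
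\begin{equation}\label{eq_vertex}
m\Gamma|_S-\sum_ju_jN_j
\end{equation}
is represented by an effective $\QQ$-divisor.

Choose $w\in\ZZ_{>0}^r$ such that $u$ is the only point of $\Pi$ minimizing $\langle w,-\rangle$. The initial form of $h$ with respect to $w$ is $cx^u$, with $c\in k(S)^*$. From the way $c$ changes when $h$ and the $x_j$ are multiplied by units, we see that $c^m$ defines a nonzero rational section $\sigma$ of the line bundle $\cO_W(m^2\Gamma-\sum_jmu_jB_j)|_S$. We claim that $\sigma$ has no pole along any prime divisor $Q\subset S$.

Let $U\subseteq W$ be a small neighborhood of the generic point of $Q$, on which $m\Gamma=\dv(h)$. By taking successive index one covers, we obtain a finite map $U'\to U$, \'etale in codimension one and with $U'$ normal, such that each $B_j$ pulls back to a principal divisor $\dv(x_j')$. This map is \'etale over the generic point of $S$, by purity of the branch locus. The variety $U'$ is klt, hence Cohen--Macaulay. It follows that $x'_1,\ldots,x'_r$ is a regular sequence, and that the scheme $S'$ which it defines is reduced, being Cohen--Macaulay and generically reduced.

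Along $S'$, the variety $U'$ is then flat over $k[x_1',\ldots,x_r']$. Therefore the graded ring associated to the filtration of $\cO_{U'}$ by $w$-weight is the polynomial ring $\cO_{S'}[x_1',\ldots,x_r']$. Since $S'$ is reduced, the initial form of $h$ in this ring can be computed at the generic points of $S'$. It is thus of the form $c'(x')^u$, with $c'$ regular on $S'$. In a local trivialization, the pull-back of $\sigma$ is $(c')^m$ times a unit. As $S'$ is finite over the normal variety $S\cap U$, the section $\sigma$ is regular along $Q$. This proves the claim, and with it the assertion about (\ref{eq_vertex}).
\end{proof}

The second lemma combines the cone theorem \cite[Theorem~3.7]{KM} with the fact that abelian varieties contain no rational curves.

\begin{lemma}\label{lem_cone}
Let $(T,\Delta_T)$ be a dlt log Calabi--Yau pair such that $B_T=\lfloor\Delta_T\rfloor$ is $\QQ$-Cartier. Let $\beta\colon T\to P$ be a morphism to an abelian variety, $H_T$ an ample class on $T$, and $\theta\in N^1(P)_{\RR}$. Put $L=H_T-\beta^*\theta$.
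\begin{enumerate}
\item[(i)] Let $E$ be a $\QQ$-Cartier $\QQ$-divisor such that $(T,\Delta_T-E)$ is a klt pair, and let $t>0$. If $L$ and $H_T-tE$ are nef, then $L-tE$ is nef.
\item[(ii)] If $B_T=0$ and $L$ is pseudoeffective, then $L$ is nef.
\item[(iii)] If $B_T\neq 0$ and $L|_{B_T}$ is nef, then $L$ is nef.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we have $K_T+\Delta_T-E\equiv -E$. By the cone theorem, $\overline{NE}(T)$ is generated by classes $z$ with $E\cdot z\leq 0$ and by rational curves $C$. For the former we have $(L-tE)\cdot z\geq L\cdot z\geq 0$. The latter are contracted by $\beta$, so $(L-tE)\cdot C=(H_T-tE)\cdot C\geq 0$.

We prove (ii) and (iii) together. If $L$ is not nef, then there is $s\in(0,1)$ such that
$$L_s=(1-s)H_T+sL=H_T-s\beta^*\theta$$
is nef, but not ample. We first check that $L_s$ is big. In (ii) this is clear. In (iii), the class $L_s|_{B_T}$ is ample, and $L_s-tB_T$ is nef for small $t>0$, by (i). If $n=\dim(T)$, then
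$$L_s^n=L_s^{n-1}\cdot(L_s-tB_T)+tL_s^{n-1}\cdot B_T>0,$$
so $L_s$ is big in this case as well.

In both cases $L_s+\eta B_T$ is nef for small $\eta>0$: this is clear on curves not contained in $B_T$, and $L_s$ is ample on $B_T$. Write $L_s\equiv A+G$, with $A$ an ample class and $G$ an effective $\QQ$-Cartier $\QQ$-divisor. For rational $0<\epsilon\ll\eta\ll 1$, the boundary $\Delta'=\Delta_T-\eta B_T+\epsilon G$ is klt, and
$$K_T+\Delta'\equiv-\eta B_T+\epsilon L_s-\epsilon A.$$
If $z\in\overline{NE}(T)$ is nonzero and $L_s\cdot z=0$, then $B_T\cdot z\geq 0$, and therefore $(K_T+\Delta')\cdot z<0$. The face of $\overline{NE}(T)$ cut out by $L_s$ is nonzero by Kleiman's criterion, so by the cone theorem it contains the class of a rational curve $C$. But $L_s\cdot C=H_T\cdot C>0$, a contradiction.
\end{proof}

We now resume the proof of Theorem~\ref{main}. Consider the set
$$\cC=\{G\in N^1(S)_{\RR}\mid \delta_S(H|_S-tG)\geq\delta_0\text{ for some }t>0\}.$$
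Since $\delta_S$ is concave, if this inequality holds for some $t$, then it holds for all smaller $t>0$, and $\cC$ is a convex cone. It contains no big class. Indeed, if $G\in\cC$ is big, then (\ref{eq_super}) gives
$$\delta_0\geq\delta_S(H|_S-tG)+\delta_S(tG)>\delta_0.$$
In view of Lemma~\ref{lem_big}, we will have a contradiction once we show that $\cC$ contains $D|_S$ and all the $N_j$.

Let $\theta$ be a class that computes $\delta_S(H|_S)$. By Lemma~\ref{lem_cone}(ii), the class $H|_S-\alpha_S^*\theta$ is nef. It follows from (S2) that $(S,\Delta_S-D|_S)$ is a klt pair, hence Lemma~\ref{lem_cone}(i) shows that $H|_S-tD|_S-\alpha_S^*\theta$ is nef for small $t>0$. Therefore $D|_S\in\cC$.

Fix now $j$, and let $T$ be the component of $\bigcap_{i\neq j}B_i$ that contains $S$ (if $r=1$, then $T=W$). Since $S$ is minimal, it is a connected component of $\lfloor\Delta_T\rfloor$. In particular, it is a $\QQ$-Cartier divisor on $T$, and $S|_S\sim_{\QQ}N_j$.

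Suppose first that $T$ is not mapped to $y$. Choose a regular function on $Y$ that vanishes at $y$, but not on the image of $T$. Its divisor on $T$ has the form $bS+G$, where $b>0$ and $G$ is effective, $\QQ$-Cartier, and does not contain $S$. Then $-bN_j\sim_{\QQ}G|_S$ is effective, and so $N_j\in\cC$.

If $T$ is mapped to $y$, then $(T,\Delta_T)$ is a log Calabi--Yau pair. By (S3) it is plt, and $\lfloor\Delta_T\rfloor$ is either $S$, or the disjoint union of $S$ and another minimal stratum $S^-$. In the former case, put $S^-=S$. By Proposition~\ref{key_ingredient} below, $S^-$ is birational to $S$, so $\delta_{S^-}(H|_{S^-})\geq\delta_0$ by our choice of $S$. The inequality in the proposition now gives $N_j\in\cC$, which finishes the proof of the theorem.
\end{proof}

\begin{proposition}\label{key_ingredient}
Let $(T,B+D)$ be a plt log Calabi--Yau pair such that $B=\lfloor B+D\rfloor$ is $\QQ$-Cartier. Suppose that $B$ has either two components $S$ and $S^-$, or only one component $S$, in which case we put $S^-=S$. If $P(S)\neq 0$, then $S^-$ is birational to $S$, and for every ample $\QQ$-divisor $H$ on $T$ there is $t>0$ such that
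\begin{equation}\label{eq_key}
\delta_S\big((H-tB)|_S\big)\geq\frac{\delta_S(H|_S)+\delta_{S^-}(H|_{S^-})}{2}.
\end{equation}
\end{proposition}

\begin{proof}
Recall that the components of the reduced boundary of a plt pair are normal and disjoint, and that adjunction gives klt pairs on them. We first treat the following case:
\begin{itemize}
\item[$(*)$] $B=S$, and $\alpha_S$ extends to a morphism $\beta\colon T\to P(S)$.
\end{itemize}
Let $\theta$ compute $\delta_S(H|_S)$, and choose $t>0$ such that $H-tS$ is ample. By Lemma~\ref{lem_cone}(ii), applied on $S$, the class $H-\beta^*\theta$ is nef on $S$. It is then nef on $T$ by part (iii) of the lemma, and $H-tS-\beta^*\theta$ is nef by part (i). By restricting to $S$, we get (\ref{eq_key}).

From now on we assume that $(*)$ does not hold, and we prove (\ref{eq_key}) with $t$ equal to
$$\tau=\max\{t\mid H-tB\text{ is pseudoeffective}\}>0.$$
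For this we may assume that $T$ is $\QQ$-factorial. Indeed, by (A1) the condition $(*)$ also fails on a small $\QQ$-factorialization of $T$. We may apply the result there to the pull-back of $H$ plus $\epsilon$ times an ample divisor, and let $\epsilon$ go to zero. The inequality passes to the limit because $\tau$ is continuous on the big cone and $\delta$ is upper semicontinuous.

The pair $(T,D)$ is klt, and $K_T+D\sim_{\QQ}-B$ is not pseudoeffective. By \cite{BCHM}, the $(K_T+D)$-minimal model program with scaling of $H$ ends with a Mori fiber space
$$T\dashrightarrow T'\overset{f}\longrightarrow Z,$$
where $T'$ and $Z$ are $\QQ$-factorial. We denote strict transforms on $T'$ by a prime. The last scaling number is $1/\tau$, so $H'-\tau B'\sim_{\QQ}f^*M$ for some $\QQ$-divisor $M$ on $Z$.

Each step of the program is crepant for $K+B+D$, and contracts a ray on which the transform of $B$ is positive. As long as the components of this transform are disjoint, none of them can be the exceptional divisor of such a step, since the ray would then be negative on the transform of $B$. The pair therefore remains plt, and the components remain disjoint. By induction, $(T',B'+D')$ is a plt log Calabi--Yau pair, and no component of $B$ is contracted.

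Let $p$ and $q$ be the maps from a common resolution to $T$ and $T'$. The divisors
$$q^*H'-p^*H\quad\text{and}\quad p^*(H-\tau B)-q^*(H'-\tau B')$$
are effective and $q$-exceptional. For the first one this follows from the negativity lemma, and for the second one from the definition of the program with scaling. By restricting to the strict transform of $S$, we obtain
\begin{equation}\label{eq_compare}
H'|_{S'}\succeq H|_S\quad\text{and}\quad (H-\tau B)|_S\succeq f^*M|_{S'},
\end{equation}
and similarly for $S^-$.

\smallskip

We next describe the map $\pi\colon B'\to Z$. The divisor $B'$ is $f$-ample and $f$ has relative Picard number one, so some component of $B'$ is $f$-ample. A component that does not dominate $Z$ would contain a curve contracted by $f$, and would therefore meet the $f$-ample one. Hence all components of $B'$ dominate $Z$. Let $F$ be a general fiber of $f$, and put $C=B'|_F$. The pair $(F,C+D'|_F)$ is a plt log Calabi--Yau pair, and $C$ is ample. If $\dim(F)=1$, then $F\simeq\PP^1$, and $C$ consists of one or two points.

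Suppose that $\dim(F)\geq 2$, or that $C$ is one point. Then $C$ is connected, hence it is irreducible and normal, and $B'=S'$. We claim that $\alpha_{S'}$ is constant on $C$. If $\dim(F)=2$, this holds because $C$ has genus at most one, by adjunction. If $\dim(F)\geq 3$, then Kawamata--Viehweg vanishing and Serre duality (see \cite[Corollary~5.27]{KM}) give
$$H^1(F,\cO_F)=0=H^2(F,\cO_F(-C)).$$
Thus $H^1(C,\cO_C)=0$, and the claim follows from (A1). The claim implies that $\alpha_{S'}$ factors through a rational map $Z\dashrightarrow P(S)$. The composition $T\dashrightarrow Z\dashrightarrow P(S)$ is a morphism by (A1), and it extends $\alpha_S$. This contradicts our assumption that $(*)$ fails.

We conclude that $F\simeq\PP^1$ and that $\pi$ has degree two. Let
$$B'\longrightarrow\widetilde{Z}\overset{\nu}\longrightarrow Z$$
be its Stein factorization, and let $\iota$ be the involution of $\widetilde{Z}$ over $Z$. Each component of $\widetilde{Z}$ is a birational image of a component of $B'$. By pushing forward the boundary, we see that it underlies a klt log Calabi--Yau pair, so the maps $\alpha$ factor through $\widetilde{Z}$.

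We claim that $\nu$ is \'etale in codimension one. If $B$ has two components, then $\widetilde{Z}=Z\sqcup Z$. In this case the claim is clear, and we also see that $S^-$ is birational to $S$. If $B=S$, then $\iota$ induces an automorphism $\iota_P$ of the variety $P(S)$, compatible with the map from $\widetilde{Z}$. We have $\iota_P\neq{\rm id}$, since otherwise $\alpha_{S'}$ would factor through $Z$, and $(*)$ would hold. Therefore the fixed locus of $\iota_P$ is either empty, or a translate of the kernel of a nonzero endomorphism of $P(S)$. The image of such an endomorphism has dimension at least two, so the fixed locus has codimension at least two. A ramification divisor of $\nu$ is pointwise fixed by $\iota$, so its strict transform would be a prime divisor on $S'$ whose image in $P(S)$ has codimension at least two. This is impossible by (A2), and the claim follows.

\smallskip

Put $N=B'|_{B'}$. We now show that
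\begin{equation}\label{eq_negative}
-\pi_*N\quad\text{is pseudoeffective on }Z.
\end{equation}
By the above claim, there is a smooth open subset $Z^{\circ}\subseteq Z$, with complement of codimension at least two, such that $B^{\circ}=\pi^{-1}(Z^{\circ})$ is finite and \'etale over $Z^{\circ}$. Consider the base change $T^{\circ}=T'\times_ZB^{\circ}\to B^{\circ}$. The inverse image of $B'$ in $T^{\circ}$ is the disjoint union of two sections $\Sigma_1$ and $\Sigma_2$. These are $\QQ$-Cartier divisors, and after identifying each of them with $B^{\circ}$, we have $\Sigma_1|_{\Sigma_1}\sim_{\QQ}N$ and $\Sigma_2|_{\Sigma_2}\sim_{\QQ}\iota^*N$. Since the generic fibers are projective lines, there is a vertical divisor $V$, necessarily $\QQ$-Cartier, such that
$$\Sigma_1-\Sigma_2+V\sim 0.$$
By restricting this relation to the two sections and subtracting, we get
$$N+\iota^*N\sim_{\QQ}V|_{\Sigma_2}-V|_{\Sigma_1}\quad\text{on }B^{\circ}.$$
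Localize at the generic point of a prime divisor on $B^{\circ}$, so that $T^{\circ}$ becomes a normal surface, proper over a discrete valuation ring. The coefficient of this prime divisor on the right-hand side is $(\Sigma_2-\Sigma_1)\cdot V=V^2$, and this is $\leq 0$ by Zariski's lemma. Hence $-(N+\iota^*N)$ is $\QQ$-linearly equivalent to an effective divisor on $B^{\circ}$. We obtain (\ref{eq_negative}) by pushing forward to $Z^{\circ}$ and taking the closure in $Z$.

\smallskip

Finally, let $\theta$ and $\theta^-$ compute $\delta_S(H|_S)$ and $\delta_{S^-}(H|_{S^-})$, with $\theta^-=\theta$ if $B=S$. Their pull-backs to the corresponding components of $\widetilde{Z}$ define a class $\xi$ on $\widetilde{Z}$. By the first relation in (\ref{eq_compare}), the class $H'|_{B'}$ minus the pull-back of $\xi$ is pseudoeffective. Since $H'|_{B'}\sim_{\QQ}\pi^*M+\tau N$, by pushing forward we see that $2M+\tau\pi_*N-\nu_*\xi$ is pseudoeffective. It follows from (\ref{eq_negative}) that $2M-\nu_*\xi$ is pseudoeffective as well.

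We pull this class back to $S'$, and use the equality $\nu^*\nu_*\xi=\xi+\iota^*\xi$. We find that
$$2f^*M|_{S'}-\alpha_{S'}^*(\theta+\theta')$$
is pseudoeffective, where $\theta'$ corresponds to $\theta^-$ under the isomorphism of varieties $P(S)\simeq P(S^-)$ induced by $\iota$. The class $\theta'$ is nef, and it has the same top self-intersection number as $\theta^-$. The Khovanskii--Teissier inequality thus gives
$$2\,\delta_{S'}(f^*M|_{S'})\geq\delta_S(H|_S)+\delta_{S^-}(H|_{S^-}).$$
Together with the second relation in (\ref{eq_compare}), this proves (\ref{eq_key}) for $t=\tau$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_centers}]
Every log canonical center of $(X,\Delta)$ is the image of a stratum of a dlt modification. If the corollary fails, then by (A1) some stratum $T$ has a nonconstant morphism $\beta$ to a simple abelian variety $P$ of dimension at least two. Choose such a stratum of the smallest possible dimension. If $\lfloor\Delta_T\rfloor\neq 0$, then $\beta$ is constant on each of its components. For an ample class $H_T$, Lemma~\ref{lem_cone}(iii) then shows that $H_T-\beta^*\theta$ is nef for every $\theta$. This is absurd when $\theta$ is sufficiently ample. Therefore $T$ is a minimal stratum, and the existence of $\beta$ contradicts Theorem~\ref{main}.
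\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_ordinary}]
By the theorem, $\Alb(S)$ is isogenous to a product $E_1\times\cdots\times E_q$ of elliptic curves. After enlarging $R$, we may assume that this isogeny extends to an isogeny of abelian schemes, and that the Albanese map induces an isomorphism $H^1(\Alb(S)_s,\cO)\simeq H^1(S_s,\cO)$ for every $s$. It is then enough to find, in every nonempty open subset $U\subseteq\Spec R$, a closed point at which all $E_i$ are ordinary.

Choose a point of $U$ with values in a number field $K$, and specialize the $E_i$ at this point. After enlarging $K$, we may assume that all endomorphisms of the resulting curves are defined over $K$. Each of these curves then has ordinary reduction at a set of primes of $K$ of density one, by the theorems of Serre \cite{Se} and, in the case of complex multiplication, of Deuring. All but finitely many primes in the intersection of these sets give closed points of $U$ with the required property.

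If $S$ has maximal Albanese dimension, then (A2) shows that $S$ is \'etale over $\Alb(S)$, hence it is an abelian variety. Its top coherent cohomology is the top exterior power of $H^1(S,\cO_S)$, and the last assertion follows.
\end{proof}

\begin{remark}
Theorem~\ref{main} is sharp. If $E_1,\ldots,E_q$ are smooth plane cubics, then $E_1\times\cdots\times E_q$ is the minimal stratum of the pair $\big((\PP^2)^q,\sum_i{\rm pr}_i^*E_i\big)$. It is also the source of the origin for the hypersurface in $\AAA^{3q}$ defined by the product of the $q$ cubic forms, written in disjoint sets of variables.

One cannot replace ``of Fano type'' by ``rationally connected'' in Corollary~\ref{cor_centers}. Let $A$ be the Jacobian of the curve $v^2=u^5+1$, which is a simple abelian surface with an action of $\ZZ/5\ZZ$. The quotient has numerically trivial canonical class, irregularity zero, and a non-canonical point of type $\frac{1}{5}(1,2)$, hence it is rational (see \cite{KL} for such quotients). Let $\ZZ/5\ZZ$ act on $\PP^4$ by permuting the coordinates cyclically. The quotient of $A\times\PP^4$ is rationally connected by \cite{GHS}. The image of the toric boundary makes it a log Calabi--Yau pair, and $A$ is one of its log canonical centers.
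\end{remark}

\begin{remark}\label{rem_limits}
The theorem concerns the Albanese variety of the source itself, and abelian varieties can still be related to a source in other ways. For example, a Kummer quartic $S\subset\PP^3$ is the source of $(\PP^3,S)$, and the abelian surface that covers it may be simple. For this reason, our results do not rule out an indirect proof that Conjecture~\ref{conj1} implies Conjecture~\ref{conj2}.

Note also that the analogue of Corollary~\ref{cor_centers} for the centers of $F$-purity of \cite{Sch} is false. If $A\subset\PP^N$ is a projectively normal ordinary abelian variety over a perfect field of positive characteristic, then its homogeneous coordinate ring is Frobenius split, and a graded splitting lifts to the polynomial ring. Hence every ordinary abelian variety is compatibly split by a Frobenius splitting of some projective space.
\end{remark}

\end{document}
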